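\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title[Power and exact minimaxity of Rao's score test]{Asymptotic power and exact minimaxity of Rao's score test for independence at every ratio of dimension to sample size}
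\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider Rao's score test of the hypothesis that $m$ normal variables with correlation matrix $\bR$ are independent, based on $n$ observations. We prove that its power at nominal level $\alpha$ is $\bar\Phi\big(z_\alpha-n\|\bR-\bI_m\|_F^2/(2m)\big)+O(1/m+1/n)$, uniformly over all correlation matrices and with no relation between $m$ and $n$. The order of the error is the best possible. This confirms a conjecture of Leung and Shao, who found the limiting worst-case power for bounded $m/n$. We also prove that no test has a larger limiting worst-case power against the alternatives $\|\bR-\bI_m\|_F\ge b\sqrt{m/n}$. Rao's test is therefore asymptotically minimax, including the constant, however $m$ and $n$ tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $n$ independent observations of a normal vector $(X_1,\dots,X_m)'$ with correlation matrix $\bR=(\rho_{pq})$, and write $\hat\rho_{pq}$ for the sample correlations. Rao's score test of
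\[
H_0:\bR=\bI_m,
\]
whose study in high dimensions began with \citet{Schott}, rejects for large values of
\[
T=\sum_{1\le p<q\le m}\hat\rho_{pq}^2 .
\]
\citet{LS} evaluated this test against the sets of correlation matrices
\[
\Theta(b)=\big\{\bR:\|\bR-\bI_m\|_F\ge b\sqrt{m/n}\big\},\qquad b>0 .
\]
They proved that its smallest power over $\Theta(b)$ tends to $\bar\Phi(z_\alpha-b^2/2)$ when $m,n\to\infty$ with $m/n$ bounded. Here $\bar\Phi=1-\Phi$ is the standard normal tail and $\bar\Phi(z_\alpha)=\alpha$. They deduced that the test is minimax rate optimal in that regime, and conjectured that the power formula does not need the bound on $m/n$. We remove the bound, find the exact order of the error in the power formula, and strengthen rate optimality to optimality of the limiting power itself.

Three lines of earlier work bear on these questions. The first concerns the null distribution of $T$. Under moment conditions, \citet{ChenShao} gave a Berry--Esseen bound, which is of order $m^{-1/2}$ when $m$ and $n$ are comparable. \citet{ChangQi} proved asymptotic normality for normal data with no condition on $m/n$, and \citet{CPW} and \citet{HHS} treat heavy tails. These results assume independent coordinates. For normal data, our error bound improves the rate $m^{-1/2}$ even under $H_0$.

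The second line concerns power. Apart from \citet{LS}, limit theorems for statistics of this type under dependence are available when $m$ and $n$ are proportional; see \citet{ZCGZ}. For testing that a \emph{covariance} matrix is the identity, \citet{CaiMa} found the limiting power of a U-statistic for arbitrary $m/n$, through a Berry--Esseen bound with exponent $1/5$. That statistic is a polynomial in the data. The random denominators in $T$ are the reason for the restriction on $m/n$ in \citet{LS}.

The third line concerns optimality. The lower bound of \citet{CaiMa} gives the separation rate, but not the constant, for bounded $m/n$; their Remark 1(b) notes that the argument fails for unbounded $m/n$. \citet{BZ} obtained sharp constants over ellipsoids, in which the correlations decay away from the diagonal. Closest to our lower bound is \citet{HPT}. When $m/n$ has a finite positive limit, they show that a Frobenius test, with or without studentization, maximizes the limiting average power against an isotropic mixture of covariance matrices. In that regime the constant in our lower bound is essentially theirs, and our prior is a zero-diagonal counterpart of their spherical prior. Our bound holds for every ratio $m/n$, uses only matrices in $\Theta(b)$, and comes with a rate.

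\section{Notations and main results}\label{sec:main}

Throughout, $m,n\ge2$ and $N=\min(m,n)$, so that $1/m+1/n$ has order $1/N$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix. For a random variable $Y$, $\|Y\|_{L^k}=(\E|Y|^k)^{1/k}$. Unless stated otherwise, $C$ and $n_0$ are universal constants that may change between occurrences, and the constants implicit in $\lesssim$ and $O(\cdot)$ are universal. The symbols $P_0$ and $\E_0$ refer to $\bR=\bI_m$. Singular correlation matrices are allowed.

As in \citet{LS}, the variables have mean $0$ and variance $1$. Let $x_p\in\mathbb R^n$ hold the observations of $X_p$, and put
\[
u_p=x_p/|x_p|,\qquad \hat\rho_{pq}=u_p'u_q .
\]
Sample correlations do not depend on the variances. The mean-centered correlations from $n$ observations have the joint law of the uncentered ones from $n-1$ observations \citep[Theorem 3.3.2]{Anderson}, so unknown means only require replacing $n$ by $n-1$. Define
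\[
s=\|\bR-\bI_m\|_F^2,\qquad \tau=\frac{ns}{m},\qquad
W=\frac nm\Big(T-\frac{m(m-1)}{2n}\Big).
\]
The test studied by \citet{LS} is $\psi=\mathbf 1(W>z_\alpha)$.

\begin{theorem}[Main result: the power function]\label{thm:main}
For all $m,n\ge2$, all $\alpha\in(0,1)$ and every $m\times m$ correlation matrix $\bR$,
\begin{equation}\label{main}
\left|\E_{\bR}[\psi]-\bar\Phi\Big(z_\alpha-\frac{n\|\bR-\bI_m\|_F^2}{2m}\Big)\right|
\le C(1+|z_\alpha|)^4\Big(\frac1m+\frac1n\Big).
\end{equation}
The same bound holds for $|\inf_{\Theta(b)}\E_{\bR}[\psi]-\bar\Phi(z_\alpha-b^2/2)|$ whenever $\Theta(b)$ is nonempty. The order in $m$ and $n$ is sharp: there are universal constants $c,z_0,N_0>0$ such that, for $N\ge N_0$,
\begin{equation}\label{sharp}
\sup_{\alpha:\,|z_\alpha|\le z_0}\big|\E_0[\psi]-\alpha\big|\ge c\Big(\frac1m+\frac1n\Big).
\end{equation}
\end{theorem}

In particular, the limit found by \citet{LS} holds whenever $m,n\to\infty$, however fast either grows relative to the other. The next theorem shows that this limit cannot be exceeded, even by a randomized test that knows the means and variances.

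\begin{theorem}[Matching lower bound, with the exact constant]\label{thm:lower}
Fix $\alpha\in(0,1)$, $b>0$ and $0<\gamma<2/3$. There is a constant $C_1=C_1(\alpha,b,\gamma)$ such that, whenever $\Theta(b)$ is nonempty, every test $\phi$ with $\E_0[\phi]\le\alpha$ satisfies
\[
\inf_{\Theta(b)}\E_{\bR}[\phi]\le\bar\Phi(z_\alpha-b^2/2)+C_1N^{-\gamma}.
\]
\end{theorem}

By \eqref{main}, for large $N$ we can raise the threshold of $\psi$ by a multiple of $1/N$, depending on $\alpha$, to make its level at most $\alpha$. The two theorems therefore give
\begin{equation}\label{minimax}
\lim_{N\to\infty}\ \sup_{\phi:\,\E_0[\phi]\le\alpha}\ \inf_{\Theta(b)}\E_{\bR}[\phi]
=\lim_{N\to\infty}\ \inf_{\Theta(b)}\E_{\bR}[\psi]=\bar\Phi(z_\alpha-b^2/2).
\end{equation}
Theorem~\ref{thm:lower} also applies to the larger set of covariance matrices $\Sigma$ with $\|\Sigma-\bI_m\|_F\ge b\sqrt{m/n}$. Over that set, the test of \citet[Theorem 4]{CaiMa} has limiting worst-case power $\bar\Phi(z_\alpha-b^2/2)$. So their test is also exactly asymptotically minimax, including when $m/n\to\infty$.

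The proofs rest on three lemmas. The first is a normal approximation whose error decays in the tails.

\begin{lemma}[Berry--Esseen bound for $W$]\label{lem:BE}
If $n\ge n_0$ and $\tau\le N$, then for every $x\in\mathbb R$,
\[
|P(W-\E W\le x)-\Phi(x)|\lesssim\frac{(1+\tau)^4}{N(1+|x|)^4}.
\]
\end{lemma}

\begin{lemma}[Moments of $W$]\label{lem:mom}
Let $n\ge n_0$.
\begin{enumerate}
\item For every $\bR$, $|\E W-\tau/2|\lesssim\tau/n$.
\item For every $\bR$, $|\Var[W]-1|\lesssim(1+\tau)^2/N$.
\item If $N$ is large enough, $\E_0[W^3]\ge1/N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Second moment of a likelihood ratio]\label{lem:LR}
For each $b>0$ there are constants $C_b,N_b$ with the following property. If $N\ge N_b$, there is a probability measure $\pi$ on the positive definite correlation matrices with $\tau=b^2$ such that $L=\int(dP_{\bR}/dP_0)\,\pi(d\bR)$ satisfies
\[
\E_0[L^2]\le e^{b^4/4}+C_b/N .
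\]
\end{lemma}

These are proved in Sections~\ref{sec:BE}, \ref{sec:mom} and \ref{sec:LR}. We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $z=z_\alpha$. The bound \eqref{main} is trivial for $n<n_0$, so by Lemma~\ref{lem:mom}(i) we may assume that $\E W\ge\tau/4$.

Suppose that $\tau\le N$. With $x=z-\E W$ we have $1+\tau\le4(1+|z|)(1+|x|)$, so Lemma~\ref{lem:BE} gives
\[
|P(W>z)-\bar\Phi(z-\E W)|\lesssim(1+|z|)^4/N .
\]
By Lemma~\ref{lem:mom}(i) and the mean value theorem, for some $\theta\ge\tau/4$,
\[
|\bar\Phi(z-\E W)-\bar\Phi(z-\tau/2)|\lesssim\frac\tau n\,e^{-(z-\theta)^2/2}\lesssim\frac{1+|z|}{n},
\]
because $\tau\le4|z|+4|z-\theta|$. This proves \eqref{main} in this case.

Suppose that $\tau>N$. If $|z|>\tau/8$, then $(1+|z|)^4/N\ge1/8$ and \eqref{main} is trivial. Otherwise $\E W-z\ge\tau/8$, and Chebyshev's inequality with Lemma~\ref{lem:mom}(ii) gives
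\[
P(W\le z)\le64\,\tau^{-2}\Var[W]\lesssim1/N .
\]
Also $\Phi(z-\tau/2)\le\bar\Phi(\tau/4)\lesssim1/N$, so \eqref{main} holds again.

The set $\Theta(b)$ is nonempty exactly when $b^2\le n(m-1)$. It then contains the matrix with all off-diagonal entries $b/\sqrt{n(m-1)}$, for which $\tau=b^2$. Since $\bar\Phi(z-\tau/2)$ increases with $\tau$, the claim about the infimum follows.

Finally, by Lemma~\ref{lem:mom}(iii) and \eqref{main}, for any $z_0>0$,
\[
\frac1N\le\E_0[W^3]=3\int z^2\{P_0(W>z)-\bar\Phi(z)\}\,dz
\le2z_0^3\sup_{|z|\le z_0}|P_0(W>z)-\bar\Phi(z)|+\frac{C}{z_0N}.
\]
Taking $z_0=2C$ gives \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof constants may depend on $(\alpha,b,\gamma)$, so we may assume that $N$ is large. Take $\pi$ and $L$ from Lemma~\ref{lem:LR}, and let $P_\pi$ and $\E_\pi$ refer to the mixture distribution. Put
\[
\mu=b^2/2,\qquad \ell(z)=e^{\mu z-\mu^2/2},\qquad \omega=2\mu+\sqrt{2\log N},\qquad t=N^{-\gamma/2}.
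\]
Let $g$ be the continuous function that equals $\ell$ on $[-\omega,\omega]$ and is constant on each side of this interval. We first show that $\Delta=L-g(W)$ is small.

For $|z|\le\omega$, \eqref{main} bounds both $|P_0(W>z)-\bar\Phi(z)|$ and $|P_\pi(W>z)-\bar\Phi(z-\mu)|$ by $C\omega^4/N$. With $Z$ standard normal, integration by parts gives
\[
\big|\E_0[g(W)^2]-\E[g(Z)^2]\big|+\big|\E_\pi[g(W)]-\E[g(Z+\mu)]\big|\lesssim\omega^4\ell(\omega)^2/N .
\]
Now $\E[g(Z+\mu)]=\E[g(Z)\ell(Z)]$ and $\E[\ell(Z)^2]=e^{\mu^2}$. Hence Lemma~\ref{lem:LR} yields
\begin{align*}
\E_0[\Delta^2]&=\E_0[L^2]-2\E_\pi[g(W)]+\E_0[g(W)^2]\\
&\le\E[(\ell(Z)-g(Z))^2]+C\omega^4\ell(\omega)^2/N .
\end{align*}
The first term is at most $e^{\mu^2}\bar\Phi(\omega-2\mu)+\bar\Phi(\omega)\lesssim1/N$. The factor $\omega^4\ell(\omega)^2$ grows more slowly than any positive power of $N$. As $3\gamma/2<1$, we conclude that $\E_0[\Delta^2]\lesssim t^3$.

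Let $\lambda=\ell(z_\alpha)$. For large $N$ we have $\omega>|z_\alpha|+1$, so $\psi=\mathbf 1(g(W)>\lambda)$. Therefore
\[
(\phi-\psi)(L-\lambda)=(\phi-\psi)\Delta-|\phi-\psi|\,|g(W)-\lambda|\le\big(|\Delta|-|g(W)-\lambda|\big)_+ .
\]
By \eqref{main}, the event $|W-z_\alpha|\le t$ has $P_0$-probability $O(t)$. By the Cauchy--Schwarz inequality, it contributes $O(t^2)$ to the expectation of the right side. Off this event $|g(W)-\lambda|\gtrsim t$, so the inequality $(|\Delta|-y)_+\le\Delta^2/(4y)$ gives a contribution $O(t^2)$ as well. It follows that
\[
\E_\pi[\phi]-\E_\pi[\psi]=\lambda\E_0[\phi-\psi]+\E_0[(\phi-\psi)(L-\lambda)]\le C/N+Ct^2 .
\]
It remains to note that $\inf_{\Theta(b)}\E_{\bR}[\phi]\le\E_\pi[\phi]$, and that $\E_\pi[\psi]\le\bar\Phi(z_\alpha-\mu)+C/N$ by \eqref{main}.
\end{proof}

\citet{LS} expand each $\hat\rho_{pq}^2$ in the sample covariances and bound the remainders in absolute value. There are about $m^2/2$ remainders, so such a bound limits the growth of $m$. In the next two sections we instead estimate the derivatives of $T$ as a whole, and expand its moments in the \emph{population} correlations. The resulting remainders can be summed in terms of $s$.

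\section{The Berry--Esseen bound for $W$}\label{sec:BE}

Let $\bX$ and $\bU$ be the $m\times n$ matrices with rows $x_p'$ and $u_p'$. Write $\bX=\bR^{1/2}\bG$, where $\bG$ has independent standard normal entries. The gradient and Hessian of a statistic are taken with respect to $\bG$.

We write $Y=O_*(a)$ if, for each $k\ge1$, there are $C_k$ and $n_k$ depending only on $k$ such that $\|Y\|_{L^k}\le C_ka$ whenever $n\ge n_k$. Such bounds can be summed over indices by Minkowski's inequality, and a fixed number of them can be multiplied by H\"older's inequality. We shall prove that
\begin{align}
\|\nabla^2W\|&=O_*\big((1+\tau)/N\big),\label{hess}\\
|\nabla W|&=O_*\big(\sqrt{1+\tau}\big)\qquad\text{if }\tau\le N.\label{grad}
\end{align}
Lemma~\ref{lem:BE} then follows on inserting \eqref{hess}, \eqref{grad} and Lemma~\ref{lem:mom}(ii) into the second order Poincar\'e inequality of Lemma~\ref{lem:sopi}.

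The functions of $\bG$ that we differentiate are smooth off the subspaces $\{x_p=0\}$, which have codimension $n$. For given $m$ and $n$, these functions and their first two derivatives are bounded by a multiple of a universal power of $\max_p(|x_p|+|x_p|^{-1})$. Cutting off near the subspaces shows that they lie in the Gaussian Sobolev space $\mathbb D^{2,k}$ once $n\ge n_k$. The lemmas of Appendix~\ref{app:tools} therefore apply to them.

Moments of chi-square variables and of sums of independent variables give, for each fixed integer $j$,
\begin{equation}\label{basic}
|x_p|^j=O_*(n^{j/2}),\qquad \frac{x_p'x_q}{n}-\rho_{pq}=O_*(n^{-1/2}),\qquad \hat\rho_{pq}=O_*(|\rho_{pq}|+n^{-1/2}).
\end{equation}
Put $\Lambda=1+m/n+s$. Then $\|\bR\|\le1+\sqrt s\le2\sqrt\Lambda$ and $\|\bR\|_F^2=m+s\le n\Lambda$. The next lemma uses parity to control sums over the dependent vectors $x_p$. We write $e_p$ for the standard basis vectors of $\mathbb R^m$.

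\begin{lemma}\label{lem:parity}
Let $\varphi$ map $\mathbb R^n\setminus\{0\}$ to a Euclidean space, with the regularity just described.
\begin{enumerate}
\item If $\varphi$ is odd and $|(\nabla\varphi)(x_1)|=O_*(a)$, then for every nonrandom positive semidefinite $\bK=(K_{pq})$,
\[
\Big|\sum_p\bK^{1/2}e_p\otimes\varphi(x_p)\Big|^2=O_*\Big(a^2\sum_{p,q}|K_{pq}\rho_{pq}|\Big).
\]
\item If $\varphi$ is even, $\E\varphi(x_1)=0$ and $|(\nabla^2\varphi)(x_1)|=O_*(a)$, then $|\sum_p\varphi(x_p)|=O_*(a\sqrt{m+s})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $\varphi(x_p)$ with respect to $\bG$ is $\bR^{1/2}e_p\otimes(\nabla\varphi)(x_p)$. The sum in (i) has mean zero, and its gradient has squared norm
\[
\sum_{p,q}K_{pq}\rho_{pq}\big\langle(\nabla\varphi)(x_p),(\nabla\varphi)(x_q)\big\rangle=O_*\Big(a^2\sum_{p,q}|K_{pq}\rho_{pq}|\Big).
\]
So (i) follows from Lemma~\ref{lem:poincare}. The gradient of the sum in (ii) is bounded by (i), applied to the odd function $\nabla\varphi$ with $\bK=\bR$. Another use of Lemma~\ref{lem:poincare} gives (ii).
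\end{proof}

\subsection{The matrix $\bM$}
Define
\[
u(x)=x/|x|,\qquad Q(x)=u(x)u(x)'-\bI_n/n,\qquad \bM=\sum_pQ(x_p).
\]
This passage to an $n\times n$ matrix is well known; see for example \citet{CPW}. It gives
\begin{equation}\label{TM}
\|\bM\|_F^2=2T+m-m^2/n .
\end{equation}
In coordinates, the derivatives of $u$ are
\begin{equation}\label{du}
\partial_ju^i=\frac{\delta_{ij}-u^iu^j}{|x|},\qquad
\partial_{jk}u^i=\frac{3u^iu^ju^k-\delta_{ij}u^k-\delta_{ik}u^j-\delta_{jk}u^i}{|x|^2}.
\end{equation}
Hence $|Q|\le1$, $|\nabla Q|\lesssim\sqrt n/|x|$ and $|\nabla^2Q|\lesssim n/|x|^2$. By Lemma~\ref{lem:parity}(ii),
\begin{equation}\label{MF}
\|\bM\|_F=O_*(\sqrt{m+s}).
\end{equation}

For a unit vector $v\in\mathbb R^n$ we have $\bX v\sim \mathcal N(0,\bR)$. By Lemma~\ref{lem:conc}(i) and (ii), the probability that $\|\bX'\bX-m\bI_n\|$ exceeds $4\|\bR\|_F\sqrt t+4\|\bR\|t$ is at most $2\cdot9^ne^{-t}$. Thus
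\begin{equation}\label{XX}
\|\bX'\bX-m\bI_n\|=O_*(n\sqrt\Lambda).
\end{equation}
With $\varphi(x)=(1-|x|^2/n)Q(x)$, we can write
\[
\bM=\frac1n\Big(\bX'\bX-\frac{\tr(\bX'\bX)}n\bI_n\Big)+\sum_p\varphi(x_p).
\]
The first term has operator norm at most $2\|\bX'\bX-m\bI_n\|/n$. The function $\varphi$ is even, and $\E\varphi(x_1)=0$ because $|x_1|$ and $u_1$ are independent. The product rule gives
\[
|(\nabla^2\varphi)(x_1)|\lesssim\Big|1-\frac{|x_1|^2}n\Big|\frac n{|x_1|^2}+\frac1{\sqrt n}=O_*(n^{-1/2}).
\]
By Lemma~\ref{lem:parity}(ii), the second term has Frobenius norm $O_*(\sqrt\Lambda)$. Consequently
\begin{equation}\label{Mop}
\|\bM\|=O_*(\sqrt\Lambda).
\end{equation}

\subsection{Directional derivatives}
Let $\eta$ be an $m\times n$ matrix with $\|\eta\|_F=1$. Dots denote derivatives at $t=0$ along $\bG+t\eta$, and suprema are over all such $\eta$. Let $\xi=\bR^{1/2}\eta$ have rows $\xi_p'$. By \eqref{du},
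\begin{equation}\label{udots}
|\dot u_p|\le|\xi_p|/|x_p|,\qquad|\ddot u_p|\le6|\xi_p|^2/|x_p|^2 .
\end{equation}
Put $\bD=\diag(1/|x_1|,\dots,1/|x_m|)$. By \eqref{basic}, the matrix $\bD\bR\bD-\bI_m/n$ has diagonal entries $O_*(n^{-3/2})$ and off-diagonal entries $O_*(|\rho_{pq}|/n)$. Therefore
\begin{equation}\label{DRD}
\sup_\eta\sum_p\frac{|\xi_p|^2}{|x_p|^2}\le\|\bD\bR\bD\|\le\frac1n+\Big\|\bD\bR\bD-\frac{\bI_m}n\Big\|_F=O_*(\sqrt\Lambda/n).
\end{equation}

We next show that
\begin{equation}\label{Mdot}
\sup_\eta\|\dot\bM\|_F^2=O_*(\Lambda/n).
\end{equation}
Let $\bY$ have rows $y_p'$, where $y_p=x_p/|x_p|^2$. Then $\dot\bM=J(\xi)+J(\xi)'$ for the linear map
\[
J(\xi)=\sum_p\{\xi_p-(\xi_p'u_p)u_p\}\,y_p' .
\]
The vector in braces is an orthogonal projection of $\xi_p$, so $\|J(\xi)\|_F\le\|\bY\|\,\|\xi\|_F$ for every $\xi$. Each row of $\bY-\bX/n$ has norm $O_*(1/n)$, and so \eqref{XX} gives
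\[
\|\bY\|^2\le2\|\bX\|^2/n^2+2\|\bY-\bX/n\|_F^2=O_*(\Lambda/n).
\]
Since $\|\bR\|$ may be unbounded, its large eigenvalues need a separate argument. Let $\bK$ be the part of the spectral decomposition of $\bR$ with eigenvalues greater than $2$. Then $\|\bR^{1/2}-\bK^{1/2}\|\le\sqrt2$, whence
\[
\sup_\eta\|J((\bR^{1/2}-\bK^{1/2})\eta)\|_F^2=O_*(\Lambda/n).
\]
An eigenvalue $\lambda>2$ satisfies $\lambda\le2(\lambda-1)\le2(\lambda-1)^2$. Thus $\tr\bK\le2s$ and $\|\bK\|_F\le2\sqrt s$, and
\[
\sum_{p,q}|K_{pq}\rho_{pq}|\le\tr\bK+\|\bK\|_F\sqrt s\le4s .
\]
For $j=1,3$ let $\varphi_j(x)=u(x)^{\otimes j}/|x|$ and $F_j=\sum_p\bK^{1/2}e_p\otimes\varphi_j(x_p)$. The two sums that make up $J(\bK^{1/2}\eta)$ are contractions of $\eta$ with $F_1$ and with $F_3$. By the Cauchy--Schwarz inequality,
\[
\sup_\eta\|J(\bK^{1/2}\eta)\|_F\le|F_1|+|F_3| .
\]
Both $\varphi_j$ are odd, and $|\nabla\varphi_j|\lesssim\sqrt n/|x|^2$. Lemma~\ref{lem:parity}(i) gives $|F_j|^2=O_*(s/n)$, which completes the proof of \eqref{Mdot}.

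\subsection{Proof of \eqref{hess} and \eqref{grad}}
Differentiating \eqref{TM} twice,
\[
\ddot T=\|\dot\bM\|_F^2+2\sum_p\big(\ddot u_p'\bM u_p+\dot u_p'\bM\dot u_p\big).
\]
By \eqref{Mop}--\eqref{Mdot}, $\|\nabla^2T\|=\sup_\eta|\ddot T|=O_*(\Lambda/n)$. Hence $\|\nabla^2W\|=O_*(\Lambda/m)$. As $\Lambda/m=1/m+(1+\tau)/n$, this gives \eqref{hess}.

Now let $\tau\le N$. If $m\ge n$, then $s\le m$ and $\Lambda\le(2+\tau)m/n$. Since $\dot T=\tr(\bM\dot\bM)$, \eqref{MF} and \eqref{Mdot} give
\[
|\nabla T|^2=O_*(m\Lambda/n)=O_*\big((1+\tau)m^2/n^2\big).
\]
If $m<n$, then $s\le m^2/n$ and $\Lambda\le2+\tau$. In this case we use
\[
|\dot T|=2\Big|\sum_{p\ne q}\hat\rho_{pq}\,\dot u_p'u_q\Big|\le2\|\dot\bU\|_F\sqrt{2T}\,\|\bU\| .
\]
Here $\sup_\eta\|\dot\bU\|_F^2=O_*(\sqrt\Lambda/n)$ by \eqref{udots} and \eqref{DRD}, and $T=O_*(m^2/n)$ by \eqref{basic}. Also $\|\bU\|^2\le m/n+\|\bM\|=O_*(\sqrt\Lambda)$. So again $|\nabla T|^2=O_*((1+\tau)m^2/n^2)$. This proves \eqref{grad}, and with it Lemma~\ref{lem:BE}.

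\section{The moment bounds for $W$}\label{sec:mom}

This section proves Lemma~\ref{lem:mom} and does not use Section~\ref{sec:BE}. For $k\in\{2,3,4\}$, let $\mathcal C_k$ be the set of $k\times k$ correlation matrices $\Sigma=(\sigma_{ij})$. With coordinates $\sigma_{ij}$, $i<j$, it is a compact convex set with nonempty interior. Under $\E_\Sigma$, the vectors $x_1,\dots,x_k$ hold $n$ observations from $\mathcal N(0,\Sigma)$, and $S=(x_i'x_j/n)$ is their sample covariance matrix. Let $\mathcal P$ be the algebra of polynomials in the $S_{ij}$, $i\le j$, and the $1/S_{ii}$, with coefficients not depending on $n$. It contains every $\hat\rho_{ij}^2$.

\begin{lemma}[Smoothness of the bias]\label{lem:bias}
For $f\in\mathcal P$, let $r_f(\Sigma)=\E_\Sigma[f(S)]-f(\Sigma)$. For every multi-index $\nu$ there is a constant $C_{f,\nu}$ such that $|\partial^\nu r_f|\le C_{f,\nu}/n$ on the interior of $\mathcal C_k$ for all $n\ge C_{f,\nu}$.
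\end{lemma}

Call a continuous function $\Psi$ on $\mathcal C_k$ \emph{balanced} if, for each $i$,
\begin{itemize}
\item[(a)] $\Psi$ is unchanged when all the $\sigma_{ij}$, $j\ne i$, change sign;
\item[(b)] $\Psi(\Sigma)=0$ when $\sigma_{ij}=0$ for all $j\ne i$.
\end{itemize}
We write $\sum^*$ for a sum over ordered tuples of distinct indices in $\{1,\dots,m\}$.

\begin{lemma}[Sums of balanced functions]\label{lem:balanced}
Let $\Psi$ be balanced and smooth on the interior of $\mathcal C_k$, with all its partial derivatives of orders $0,\dots,13$ bounded there by $\varepsilon$. Then for every $m\times m$ correlation matrix $\bR$,
\[
\sideset{}{^*}\sum_{p_1,\dots,p_k}\big|\Psi\big((\rho_{p_ip_j})_{i,j\le k}\big)\big|\lesssim\varepsilon\,s^{k/2}.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:mom}. To apply them, put $h_{pq}=\hat\rho_{pq}^2-1/n$. If $x_1$ is independent of the other vectors, then $u_1$ is uniform on the sphere given those vectors, and $\hat\rho_{12}^2$ has the $\mathrm{Beta}(\frac12,\frac{n-1}2)$ law. The moments of these distributions give
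\begin{gather}
\E[h_{12}\mid x_2,x_3,\dots]=0,\qquad \E[h_{12}h_{13}\mid x_2,x_3,\dots]=\frac{2h_{23}}{n(n+2)},\label{cond}\\
\E[h_{12}^2]=v_n:=\frac{2(n-1)}{n^2(n+2)},\qquad \E[h_{12}^3]=\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)}.\label{beta}
\end{gather}
Consider the following functions, defined on $\mathcal C_2$, $\mathcal C_2$, $\mathcal C_3$ and $\mathcal C_4$ respectively:
\begin{align*}
\Psi_1&=\E_\Sigma[h_{12}]-\sigma_{12}^2, &
\Psi_2&=\Var_\Sigma[h_{12}]-v_n,\\
\Psi_3&=\Cov_\Sigma[h_{12},h_{13}]-\frac{2\,\E_\Sigma[h_{23}]}{n(n+2)}, &
\Psi_4&=\Cov_\Sigma[h_{12},h_{34}].
\end{align*}
They are continuous, as one sees by writing the data as $\Sigma^{1/2}\bG$ and using bounded convergence. They satisfy (a) because $h_{ij}$ is even in each of $x_i$ and $x_j$. They satisfy (b) by \eqref{cond} and \eqref{beta}, applied to the vector that is independent of the rest. For $\Psi_3$ this uses both identities in \eqref{cond} when $i=1$, and only the first when $i=2,3$. Finally, for $f,g\in\mathcal P$,
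\[
\Cov_\Sigma[f(S),g(S)]=(r_{fg}-fr_g-gr_f-r_fr_g)(\Sigma).
\]
So by Lemma~\ref{lem:bias}, for $n\ge n_0$ all four functions meet the conditions of Lemma~\ref{lem:balanced} with $\varepsilon=C/n$.

Applied to $\Psi_1$, that lemma gives
\begin{equation}\label{mean}
\sideset{}{^*}\sum_{p,q}\E[h_{pq}]=s+O(s/n),
\end{equation}
which is Lemma~\ref{lem:mom}(i). For the variance, we sort pairs of summands of $T$ by the number of indices they share:
\[
\Var[T]=\frac12\sideset{}{^*}\sum_{p,q}\Var[h_{pq}]+\sideset{}{^*}\sum_{p,q,r}\Cov[h_{pq},h_{pr}]+\frac14\sideset{}{^*}\sum_{p,q,r,t}\Cov[h_{pq},h_{rt}].
\]
Lemma~\ref{lem:balanced} for $\Psi_2$, $\Psi_3$ and $\Psi_4$ turns this into
\[
\Var[T]=\binom m2v_n+\frac{2(m-2)}{n(n+2)}\sideset{}{^*}\sum_{q,r}\E[h_{qr}]+O\Big(\frac{s+s^2}n\Big).
\]
Multiplying by $n^2/m^2$ and using \eqref{mean}, we obtain
\[
\Var[W]=\frac{(m-1)(n-1)}{m(n+2)}+O\Big(\frac\tau n+\frac\tau m+\frac{\tau^2}n\Big),
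\]
which implies Lemma~\ref{lem:mom}(ii).

Under $H_0$, a product of three $h_{pq}$'s has mean zero if some index occurs in only one factor. The remaining products are cubes $h_{pq}^3$ and triangles $h_{pq}h_{pr}h_{qr}$. By \eqref{cond}, a triangle has mean $2v_n/\{n(n+2)\}$. Hence
\[
\E_0[W^3]=\frac{4(m-1)(n-1)(n-2)}{m^2(n+2)(n+4)}+\frac{4(m-1)(m-2)(n-1)}{m^2(n+2)^2}.
\]
This equals $(4+o(1))(1/m+1/n)$ as $N\to\infty$, which proves Lemma~\ref{lem:mom}(iii).

\section{The second moment bound for $L$}\label{sec:LR}

We turn to Lemma~\ref{lem:LR}. Put
\[
d=\binom m2,\qquad\epsilon=\frac b{\sqrt{n(m-1)}},\qquad\delta=8\epsilon\sqrt m .
\]
Since $\delta^2\le128b^2/n$, we may assume that $\delta$ is below any given universal constant, and in particular that $\delta\le1/2$. Let $a$ be uniform on the sphere of radius $\epsilon\sqrt d$ in $\mathbb R^d$. Let $\bA$ be the symmetric $m\times m$ matrix with zero diagonal whose entries above the diagonal are the coordinates of $a$. Then $\|\bA\|_F^2=b^2m/n$. We take $\pi$ to be the law of $\bI_m+\bA$ given $\|\bA\|\le\delta$.

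Let $\bZ$ be built like $\bA$ from a standard normal vector in $\mathbb R^d$. Then $\epsilon\bZ$ has the law of $\zeta\bA$, where $\zeta\ge0$ is independent of $\bA$ and $\E\zeta^2=1$. Since $\E\zeta^k\ge1$ for $k\ge2$, comparison of even moments gives
\begin{equation}\label{subg}
\E e^{\theta'a}\le e^{\epsilon^2|\theta|^2/2},\qquad\theta\in\mathbb R^d .
\end{equation}
For a unit vector $v$ we have $v'\bA v=\theta'a$ with $|\theta|^2\le2$. By \eqref{subg} and Lemma~\ref{lem:conc}(i), $P(\|\bA\|>t\epsilon)\le2\cdot9^me^{-t^2/16}$, and the same holds for $\epsilon\bZ$. Thus, for all $k\ge1$,
\begin{equation}\label{Anorm}
P(\|\bA\|>\delta)\le e^{-m},\qquad \max\big(\E\|\bA\|^k,\E\|\epsilon\bZ\|^k\big)\le\big(C\epsilon\sqrt{m+k}\big)^k .
\end{equation}

Let $(\tilde a,\tilde\bA)$ be an independent copy of $(a,\bA)$. Let $\mathcal E$ be the event that $\|\bA\|\le\delta$ and $\|\tilde\bA\|\le\delta$, so that $P(\mathcal E^c)\le2e^{-m}$. Evaluating a Gaussian integral and expanding the logarithm of the determinant gives
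\begin{equation}\label{L2}
P(\mathcal E)\,\E_0[L^2]=\E\big[\det(\bI_m-\bA\tilde\bA)^{-n/2};\mathcal E\big]=\E\big[e^{na'\tilde a+H};\mathcal E\big],
\end{equation}
where
\[
H=H(a,\tilde a)=\frac n2\sum_{k\ge2}\frac{\tr\{(\bA\tilde\bA)^k\}}k .
\]
We must show that $H$ is negligible. The bound $m\delta^{2k}$ on the $k$th trace is too weak when $m$ is large. In Appendix~\ref{app:LR} we prove that the factor $m$ disappears on average:
\begin{equation}\label{trace}
\big|\E[\tr\{(\bA\tilde\bA)^k\};\mathcal E]\big|\le(C\delta)^{2k},\qquad k\ge2 .
\end{equation}

Regard $H$ as a function on the convex set $\{\|\bA\|\le\delta,\ \|\tilde\bA\|\le\delta\}\subset\mathbb R^{2d}$. There $|H|\le nm\delta^4$. The derivative of $\tr\{(\bA\tilde\bA)^k\}/k$ with respect to either matrix, in a direction $\bB$, is at most $\sqrt m\,\delta^{2k-1}\|\bB\|_F$ in absolute value. So $H$ is Lipschitz with constant $Cn\sqrt m\,\delta^3$. Extend it to a function $\bar H$ on $\mathbb R^{2d}$ with the same Lipschitz constant and, by truncation, the same uniform bound. By \eqref{trace},
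\[
|\E\bar H|\le n\sum_{k\ge2}(C\delta)^{2k}+2e^{-m}nm\delta^4\lesssim n\delta^4\le C_b/n .
\]
Lemma~\ref{lem:conc}(iii), applied to $a$ and then to $\tilde a$, gives
\[
\E e^{t(\bar H-\E\bar H)}\le\exp(Ct^2\epsilon^2n^2m\delta^6)\le\exp(C_bt^2/n^2).
\]
By \eqref{subg},
\[
\E e^{tna'\tilde a}\le\exp\Big(\frac{t^2n^2\epsilon^4d}2\Big)=\exp\Big(\frac{t^2b^4}4\cdot\frac m{m-1}\Big).
\]
Apply H\"older's inequality to \eqref{L2} with exponents $n/(n-1)$ and $n$. The last three displays give
\[
\E_0[L^2]\le\frac1{1-2e^{-m}}\exp\Big(\frac{b^4}4\cdot\frac m{m-1}\cdot\frac n{n-1}+\frac{C_b}n\Big),
\]
and Lemma~\ref{lem:LR} follows.

\section{Conclusion}

For normal data, the power of Rao's score test depends on $\bR$ only through $\|\bR-\bI_m\|_F$, up to an error $O(1/m+1/n)$. This holds for every ratio $m/n$ and needs no bound on the spectrum of $\bR$. By \eqref{minimax}, the limiting worst-case power of the test over $\Theta(b)$ is the largest that any test can have.

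Two questions remain open here. The remainder in Theorem~\ref{thm:main} has optimal order, but we do not know whether $N^{-\gamma}$ in Theorem~\ref{thm:lower} can be replaced by $N^{-1}$. Also, the proofs use normality, both in the Poincar\'e inequalities and in the sign symmetry behind Lemmas~\ref{lem:parity} and \ref{lem:balanced}. We have not determined for which other distributions the power formula holds without a restriction on $m/n$.

\appendix

\section{Technical tools}\label{app:tools}

In this appendix $G$ and $\tilde G$ are independent standard normal vectors of any finite dimension. The space $\mathbb D^{j,k}$ consists of the functions of $G$ whose weak derivatives of order at most $j$ lie in $L^k$.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $k\ge2$, and let $F\in\mathbb D^{1,k}$ take values in a Euclidean space. Then $\E|F-\E F|^k\le C_k\E|\nabla F|^k$, where $C_k$ depends only on $k$.
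\end{lemma}

\begin{proof}
By \citet[Theorem 2.2]{Pisier}, $\E|F-\E F|^k\le(\pi/2)^k\,\E|\nabla F(G)\tilde G|^k$. For a fixed matrix $\bB$, the singular value decomposition and Minkowski's inequality give $\E|\bB\tilde G|^k\le C_k\|\bB\|_F^k$.
\end{proof}

The next lemma is a non-uniform form of the second order Poincar\'e inequality of \citet{Chatterjee} and \citet{NPR}. Non-uniform bounds of this kind are due to \citet{DVT} and \citet{BE}. We include a proof of the version we need.

\begin{lemma}\label{lem:sopi}
Let $F\in\mathbb D^{2,8}$ be real valued with mean zero. Put $\kappa_1=(\E|\nabla F|^8)^{1/8}$ and $\kappa_2=(\E\|\nabla^2F\|^4)^{1/4}$. Then for all $x\in\mathbb R$,
\[
|P(F\le x)-\Phi(x)|\lesssim\big(|\Var[F]-1|+\kappa_1\kappa_2\big)\frac{1+\kappa_1^4}{(1+|x|)^4}.
\]
\end{lemma}

\begin{proof}
Define
\[
V(g)=\int_0^1\E\big[(\nabla F)(tg+\sqrt{1-t^2}\,\tilde G)\big]\,dt,\qquad\Gamma=\langle\nabla F(G),V(G)\rangle .
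\]
The Gaussian covariance identity \citep{Chatterjee,NPR} states that $\E[Ff(F)]=\E[\Gamma f'(F)]$ for $f\in C^1$ with bounded derivative. In particular $\E\Gamma=\Var[F]$. By Jensen's inequality, $\E|V|^4\le\kappa_1^4$ and $\E\|\nabla V\|^4\le\kappa_2^4$. Since $|\nabla\Gamma|\le\|\nabla^2F\|\,|V|+\|\nabla V\|\,|\nabla F|$, Lemma~\ref{lem:poincare} gives
\[
\|\Gamma-1\|_{L^2}\lesssim|\Var[F]-1|+\kappa_1\kappa_2 .
\]

By right continuity we may assume that $P(F=x)=0$. Replacing $F$ by $-F$ if necessary, we may also assume that $x\ge0$. Let $f$ be the bounded solution of Stein's equation $f'(w)-wf(w)=\mathbf 1(w\le x)-\Phi(x)$. It satisfies $|f'|\le1$, and $f(w)=\sqrt{2\pi}\,e^{w^2/2}\Phi(w)\bar\Phi(x)$ for $w\le x$ \citep[Lemmas 2.2 and 2.3]{CGS}. It is $C^1$ away from $x$, so the covariance identity extends to it by mollification. Thus
\[
|P(F\le x)-\Phi(x)|=|\E[(1-\Gamma)f'(F)]|\le\|\Gamma-1\|_{L^2}\|f'(F)\|_{L^2}.
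\]
For $|w|\le x/2$ the formula for $f$ gives $|f'(w)|\lesssim(1+xe^{x^2/8})e^{-x^2/2}\lesssim e^{-x^2/4}$. By Markov's inequality and Lemma~\ref{lem:poincare} with $k=8$,
\[
\|f'(F)\|_{L^2}\lesssim e^{-x^2/4}+P(|F|>x/2)^{1/2}\lesssim\frac{1+\kappa_1^4}{(1+x)^4}.\qedhere
\]
\end{proof}

We also use three standard facts. Parts (i) and (iii) are in \citet[Sections 4.2 and 4.4, and Theorem 5.1.4]{Vershynin}. Part (ii) follows from \citet[Lemma 1]{LM}.

\begin{lemma}\label{lem:conc}
\leavevmode
\begin{enumerate}
\item There is a set $\mathcal V$ of at most $9^k$ unit vectors in $\mathbb R^k$ such that $\|\bB\|\le2\max_{v\in\mathcal V}|v'\bB v|$ for every symmetric $k\times k$ matrix $\bB$.
\item If $y\sim\mathcal N(0,\bR)$ and $t>0$, then
\[
P\big(\big||y|^2-\tr\bR\big|>2\|\bR\|_F\sqrt t+2\|\bR\|t\big)\le2e^{-t}.
\]
\item If $a$ is uniform on the sphere of radius $\epsilon\sqrt d$ in $\mathbb R^d$ and $f$ has Lipschitz constant $\lambda$, then $\E e^{t(f(a)-\E f(a))}\le e^{Ct^2\lambda^2\epsilon^2}$ for all $t\in\mathbb R$.
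\end{enumerate}
\end{lemma}

\begin{theorem}[{\citealp[Chapter VI, Theorem 5]{Stein}}]\label{thm:ext}
Let $\Omega\subset\mathbb R^k$ be a bounded open set with Lipschitz boundary, for example a bounded open convex set. For each $j$ there is a bounded linear extension operator from the Sobolev space $W^{j,\infty}(\Omega)$ to $W^{j,\infty}(\mathbb R^k)$.
\end{theorem}

\section{Proofs for Section~\ref{sec:mom}}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Constants here may depend on $f$ and $\nu$. On the segment from $\Sigma$ to $S$, the second derivatives of $f$ are bounded by $C\max_i(S_{ii}+1/S_{ii})^C$. This quantity has bounded second moment for large $n$. Since $\E_\Sigma S=\Sigma$ and $\E_\Sigma\|S-\Sigma\|_F^4\lesssim n^{-2}$, Taylor's theorem gives $|r_f|\le C/n$. This is the case $\nu=0$.

For $i<j$ let $\mathcal D_{ij}=\sum_{l=1}^n\partial^2/\partial x_{il}\partial x_{jl}$. When $\Sigma$ is positive definite, the density $p_\Sigma$ of the data satisfies $\partial p_\Sigma/\partial\sigma_{ij}=\mathcal D_{ij}p_\Sigma$. Integrating by parts twice gives the identity of \citet{Price}:
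\[
\frac\partial{\partial\sigma_{ij}}\E_\Sigma[f(S)]=\E_\Sigma[\mathcal D_{ij}\{f(S)\}].
\]
No boundary terms arise for large $n$, because the singularities of $f(S)$ have fixed order and lie on subspaces of codimension $n$.

Now $\mathcal D_{ij}S_{ab}$ is $1$ if $\{a,b\}=\{i,j\}$ and is $0$ otherwise. Moreover, $\langle\nabla_{x_i}S_{ab},\nabla_{x_j}S_{cd}\rangle$ is $1/n$ times a linear function of $S$ whose coefficients do not depend on $n$. By the chain rule,
\[
\mathcal D_{ij}\{f(S)\}=f_1(S)+f_2(S)/n,
\]
where $f_1=\partial f/\partial S_{ij}$ and $f_2$ both belong to $\mathcal P$. Consequently
\[
\frac{\partial r_f}{\partial\sigma_{ij}}=r_{f_1}+\frac{f_2+r_{f_2}}n .
\]
The restriction of $f_2$ to $\mathcal C_k$ is a polynomial, so the lemma follows by induction on $|\nu|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
We first bound $\Psi$ by finitely many monomials indexed by graphs, and then sum each monomial. Sums over graphs are a familiar tool for moments of functions of Gaussian variables; see \citet{Taqqu}.

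By Theorem~\ref{thm:ext}, $\Psi$ extends to a $C^{12}$ function $\tilde\Psi$ on $\mathbb R^{\binom k2}$ whose derivatives of order at most $12$ are $O(\varepsilon)$. A $C^2$ function $f$ of one variable is the sum of the three functions
\begin{align*}
\Pi^0f(x)&=f(0),\\
\Pi^1f(x)&=\frac{f(x)-f(-x)}2=\frac x2\int_{-1}^1f'(tx)\,dt,\\
\Pi^2f(x)&=\frac{f(x)+f(-x)}2-f(0)=\frac{x^2}2\int_{-1}^1(1-|t|)f''(tx)\,dt .
\end{align*}
Apply this decomposition in each of the at most six coordinates. We get $\tilde\Psi=\sum_\nu\Psi_\nu$, where $\nu=(\nu_{ij})_{i<j}$ has entries in $\{0,1,2\}$ and
\begin{equation}\label{mono}
|\Psi_\nu(\Sigma)|\lesssim\varepsilon\prod_{i<j}|\sigma_{ij}|^{\nu_{ij}} .
\end{equation}
The function $\Psi_\nu$ is odd in $\sigma_{ij}$ if $\nu_{ij}=1$, and even otherwise. It does not depend on $\sigma_{ij}$ if $\nu_{ij}=0$, and it vanishes at $\sigma_{ij}=0$ otherwise. Regard $\nu$ as a multigraph on $\{1,\dots,k\}$ with $\nu_{ij}$ edges between $i$ and $j$.

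Let $\Sigma^{i,-}$ and $\Sigma^{i,0}$ be obtained from $\Sigma$ by multiplying all the $\sigma_{ij}$, $j\ne i$, by $-1$ and by $0$ respectively. Both operations preserve $\mathcal C_k$. Define
\[
\mathcal K_if(\Sigma)=\tfrac12\{f(\Sigma)+f(\Sigma^{i,-})\}-f(\Sigma^{i,0}).
\]
If $f=\Psi$ on $\mathcal C_k$, then $\mathcal K_if=\Psi$ on $\mathcal C_k$, because $\Psi$ is balanced. On the other hand, $\mathcal K_i\Psi_\nu=\Psi_\nu$ if vertex $i$ has positive even degree in $\nu$, and $\mathcal K_i\Psi_\nu=0$ otherwise. Applying $\mathcal K_1\cdots\mathcal K_k$ to $\tilde\Psi$ shows that, on $\mathcal C_k$, $\Psi$ is the sum of those $\Psi_\nu$ for which every degree is positive and even.

Let $\bB$ have entries $B_{pq}=|\rho_{pq}|\mathbf 1(p\ne q)$. By \eqref{mono}, it suffices to prove for each such $\nu$ that
\begin{equation}\label{graph}
\sum_{p_1,\dots,p_k=1}^m\ \prod_{i<j}B_{p_ip_j}^{\nu_{ij}}\le s^{k/2}.
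\end{equation}
We have $\|\bB\|\le\|\bB\|_F=\sqrt s$. Since $\|\bR\|\bR-\bR^2$ is positive semidefinite, we also have
\[
|\bB e_p|^2=(\bR^2)_{pp}-1\le\|\bR\|-1\le\sqrt s .
\]
It follows that
\begin{align}
\tr(\bB^j)&\le s^{j/2},&&j\ge2,\label{cycle}\\
(\bB^{j+1})_{pq}&\le|\bB e_p|\,\|\bB\|^{j-1}|\bB e_q|\le s^{j/2},&&j\ge1.\label{ear}
\end{align}

The sum in \eqref{graph} factors over connected components, so assume that $\nu$ is connected. As all degrees are even, every edge lies on a cycle, where a double edge counts as a cycle of length two. Select one cycle. While some vertex is unselected, take an edge from a selected vertex to an unselected one, and follow a cycle through that edge until it first returns to a selected vertex. Select the resulting path, which has $j\ge1$ new interior vertices and $j+1$ new edges.

When all vertices are selected, discard the unselected edges. This cannot decrease the sum, because $0\le B_{pq}\le1$. Now sum over the interior vertices of the paths in reverse order of selection, using \eqref{ear}, and then over the initial cycle, using \eqref{cycle}. Each vertex contributes a factor $\sqrt s$, which proves \eqref{graph}.
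\end{proof}

\section{Proof for Section~\ref{sec:LR}}\label{app:LR}

\begin{proof}[Proof of \eqref{trace}]
If $k>m$, the left side is at most $m\delta^{2k}\le(2\delta)^{2k}$. Let $2\le k\le m$. By \eqref{Anorm} and the Cauchy--Schwarz inequality,
\[
\big|\E[\tr\{(\bA\tilde\bA)^k\};\mathcal E^c]\big|\le m\,(2e^{-m})^{1/2}\,\E\|\bA\|^{2k}\le(C\delta)^{2k}.
\]
It therefore suffices to bound the unrestricted expectation. Let $\tilde\bZ$ be an independent copy of $\bZ$, and put $w_k(m)=\E\tr\{(\bZ\tilde\bZ)^k\}$. Then
\[
\epsilon^{2k}w_k(m)=(\E\zeta^k)^2\,\E\tr\{(\bA\tilde\bA)^k\},
\]
and $\E\zeta^k\ge1$. So it is enough to show that $0\le w_k(m)\le(Cm)^k$.

Expand the trace over closed walks of length $2k$. Odd steps carry entries of $\bZ$, and even steps carry entries of $\tilde\bZ$. Every walk makes a nonnegative contribution. The contribution is zero unless each edge is used an even number of times at odd steps and an even number of times at even steps. A contributing walk thus has at most $k$ distinct edges, and at most $k+1$ distinct vertices.

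If it had $k+1$ vertices, its edges would form a tree, with each edge used exactly twice. The edge at a leaf would then be used at two cyclically consecutive steps, one odd and one even, which is impossible. Hence a contributing walk has at most $k$ vertices. Grouping walks that differ only by a relabeling of the vertices, we obtain
\[
w_k(m)=\sum_{j=1}^kc_{k,j}\,(m)_j,\qquad(m)_j=m(m-1)\cdots(m-j+1),
\]
with coefficients $c_{k,j}\ge0$ that do not depend on the dimension. For $j\le k\le m$ we have $(m)_j\le(m/k)^kk^j\le(m/k)^k(2k)_j$. Using \eqref{Anorm} for $\bZ$ in dimension $2k$, we conclude that
\[
0\le w_k(m)\le(m/k)^kw_k(2k)\le(m/k)^k\cdot2k\,(Ck)^k\le(C'm)^k
\]
for a universal constant $C'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(2003)]{Anderson}
Anderson, T. W. (2003). \emph{An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley.

\bibitem[Butucea and Zgheib(2016)]{BZ}
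Butucea, C. and Zgheib, R. (2016). Sharp minimax tests for large covariance matrices and adaptation. \emph{Electron. J. Stat.} 10. arXiv:1409.1429.

\bibitem[Butzek and Eichelsbacher(2024)]{BE}
Butzek, M. and Eichelsbacher, P. (2024). Non-uniform Berry--Esseen bounds for Gaussian, Poisson and Rademacher processes. arXiv:2409.09439.

\bibitem[Cai and Ma(2013)]{CaiMa}
Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19, 2359--2388.

\bibitem[Chang and Qi(2018)]{ChangQi}
Chang, S. and Qi, Y. (2018). On Schott's and Mao's test statistics for independence of normal random vectors. \emph{Statist. Probab. Lett.} 140.

\bibitem[Chatterjee(2009)]{Chatterjee}
Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.

\bibitem[Chen et al.(2026)]{CPW}
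Chen, H., Pan, G. and Wang, C. (2026). Phase transition of Schott's statistic for high-dimensional heavy-tailed data. arXiv:2606.12943.

\bibitem[Chen et al.(2011)]{CGS}
Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Chen and Shao(2012)]{ChenShao}
Chen, Y. and Shao, Q.-M. (2012). Berry--Esseen inequality for unbounded exchangeable pairs. In \emph{Probability Approximations and Beyond}, Lecture Notes in Statistics 205, 13--30. Springer.

\bibitem[Dung et al.(2024)]{DVT}
Dung, N. T., Vi, L. and Thuy, P. T. P. (2024). Non-uniform Berry--Esseen bounds via Malliavin--Stein method. arXiv:2409.01550.

\bibitem[Hansen et al.(2026)]{HPT}
Hansen, P. R., Ploberger, W. and Tong, C. (2026). Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200.

\bibitem[Heiny et al.(2026)]{HHS}
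Heiny, J., Hu, X. and Seo, F. (2026). Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.

\bibitem[Laurent and Massart(2000)]{LM}
Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.

\bibitem[Leung and Shao(2019)]{LS}
Leung, D. and Shao, Q.-M. (2019). Asymptotic power of Rao's score test for independence in high dimensions. \emph{Bernoulli} 25, 241--263.

\bibitem[Nourdin et al.(2009)]{NPR}
Nourdin, I., Peccati, G. and Reinert, G. (2009). Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257, 593--609.

\bibitem[Pisier(1986)]{Pisier}
Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206, 167--241. Springer.

\bibitem[Price(1958)]{Price}
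Price, R. (1958). A useful theorem for nonlinear devices having Gaussian inputs. \emph{IRE Trans. Inform. Theory} 4, 69--72.

\bibitem[Schott(2005)]{Schott}
Schott, J. R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} 92, 951--956.

\bibitem[Stein(1970)]{Stein}
Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.

\bibitem[Taqqu(1977)]{Taqqu}
Taqqu, M. S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrsch. Verw. Gebiete} 40, 203--238.

\bibitem[Vershynin(2018)]{Vershynin}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Zheng et al.(2019)]{ZCGZ}
Zheng, S., Cheng, G., Guo, J. and Zhu, H. (2019). Test for high-dimensional correlation matrices. \emph{Ann. Statist.} 47, 2887--2921.

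\end{thebibliography}

\end{document}
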